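\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand\P{\mathbb{P}}
\newcommand\E{\mathbb{E}}
\newcommand\R{\mathbb{R}}
\newcommand\X{\mathcal{X}}
\newcommand\eps{\varepsilon}
\newcommand\GL{\operatorname{GL}}
\newcommand\PGL{\operatorname{PGL}}
\newcommand\SL{\operatorname{SL}}
\newcommand\Gr{\operatorname{Gr}}
\newcommand\Endo{\operatorname{End}}
\newcommand\supp{\operatorname{supp}}
\newcommand\dist{\operatorname{dist}}
\newcommand\id{\operatorname{id}}

\begin{document}

\title[Stationary Radon measures on projective spaces]{Stationary Radon measures on projective spaces: contraction and uniqueness without Lyapunov domination}
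\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 37H15; Secondary 60J05, 60B15, 37A40}
\keywords{Random matrix products, critical affine recursion, stationary Radon measure, local contraction, recurrence}

\begin{abstract}
Consider a random matrix product with finite second moment which preserves a subspace $W<V$ and is strongly irreducible and proximal on $V/W$. Under two non-degeneracy conditions, neither of which can be omitted, we prove that the walk on $P(V)\setminus P(W)$ either is transient or has a stationary Radon measure, unique up to a scalar, for which the trajectories from every starting point equidistribute. No irreducibility or proximality is required on $W$, and nothing is required of the Lyapunov exponents. In particular, the uniqueness theorem of Babillot--Bougerol--Elie and Brofferio holds for non-degenerate invertible affine recursions in every dimension, provided the linear part has no isometric subquotient. The result rests on a contraction theorem with rate $\exp(-n^{1/2-o(1)})$, valid when there is no Lyapunov gap. We give applications to algebraic homogeneous spaces, including affine Grassmannians in the critical case.
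\end{abstract}

\maketitle

\section{Introduction}

Fix a Euclidean space $V$ and a probability measure $\mu$ on $\GL(V)$, and form the products $L_n=X_n\cdots X_1$ of independent matrices of law $\mu$. When the support of $\mu$ preserves a proper subspace $W$, these products define a Markov chain on
\[
\X=P(V)\setminus P(W),
\]
a bundle of affine spaces over $P(V/W)$. The basic example, where $W$ is a hyperplane, is the affine recursion
\begin{equation}\label{eq.affine}
Z_n=A_nZ_{n-1}+B_n,\qquad A_n\in\GL_d(\R),\quad B_n\in\R^d .
\end{equation}
Aoun and Sert \cite{AS1,AS2}, extending Bougerol--Picard \cite{BP} and Benoist--Bru\`ere \cite{BB}, determined the stationary \emph{probability} measures of this chain. Roughly speaking, such measures exist when the top Lyapunov exponents satisfy $\lambda_1(W)<\lambda_1(V/W)$, and otherwise they can only come from further invariant subspaces.

This leaves open what the chain does in the critical case $\lambda_1(W)=\lambda_1(V/W)$. It may well be recurrent, and its statistics should then be governed by an infinite stationary measure. For scalar $A_n$, the existence and uniqueness of such a measure is the theorem of Babillot--Bougerol--Elie \cite{BBE}, completed by Brofferio \cite{Bro}. Its key point is \emph{local contraction}: the product $A_n\cdots A_1$ oscillates, but it tends to zero along the times at which $Z_n$ visits a compact set. For matrices with non-negative entries, existence and uniqueness were obtained by Brofferio--Peign\'e--Pham \cite{BPP}, and the tail of the measure is studied in \cite{GMX}. Aoun--Brofferio--Peign\'e \cite{ABP1} proved recurrence for several classes of matrices, including strongly irreducible ones with exponential moments. Their recent preprint \cite{ABP2} is devoted to local contraction in $\R^d$.

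The purpose of this paper is to prove contraction and uniqueness with no irreducibility, proximality or positivity assumption on $W$, and over a non-trivial base $P(V/W)$. Any number of composition factors of $W$ may be critical, and they may be coupled to one another in any way.

We need a few definitions. All our measures $\mu$ have a \emph{finite second moment}, that is, $\int(\log N(g))^2d\mu(g)<\infty$, where $N(g)=\max\{\|g\|,\|g^{-1}\|\}$. We write $\Gamma_\mu$ for the closed semigroup generated by $\supp\mu$, $G$ for its Zariski closure, and $G^\circ$ for the Zariski identity component of $G$. The spectral radius is denoted by $\rho$.

Let $\Gamma_\mu$ act on a locally compact space $Y$. A Radon measure $\nu$ on $Y$ is \emph{stationary} if $\mu*\nu=\nu$. The walk on $Y$ is \emph{transient} if, for every $y\in Y$, almost surely $L_ny$ leaves every compact set. We call it \emph{uniquely recurrent} if the following two properties hold.
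\begin{itemize}[leftmargin=1cm]
\item There is a non-zero stationary Radon measure $\nu$ on $Y$, and it is unique up to a scalar.
\item For \emph{every} $y\in Y$ and all $f,f'\in C_c(Y)$ with $\nu(f')>0$, almost surely
\begin{equation}\label{eq.ratio}
\sum_{k<n}f'(L_ky)\longrightarrow\infty\qquad\text{and}\qquad
\frac{\sum_{k<n}f(L_ky)}{\sum_{k<n}f'(L_ky)}\longrightarrow\frac{\nu(f)}{\nu(f')}.
\end{equation}
\end{itemize}
In this case every orbit closure contains $\supp\nu$, which is therefore the only minimal closed invariant subset of $Y$.

\subsection{Affine recursions}
We begin with the most classical case. Affine maps of $\R^d$ are viewed as matrices of size $d+1$.

\begin{theorem}[Affine recursions]\label{thm.affine}
Let $\mu$ be a probability measure on $\GL_d(\R)\ltimes\R^d$ with finite second moment. Assume that
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=1cm]
\item no proper affine subspace of $\R^d$ is $\Gamma_\mu$-invariant;
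\item if $U'\subsetneq U\subset\R^d$ are subspaces invariant under the linear parts, then these do not preserve a Euclidean norm on $U/U'$.
\end{enumerate}
Then the recursion \eqref{eq.affine} is either transient or uniquely recurrent. In the second case, for every $Z_0\in\R^d$ and $\eps>0$, almost surely
\[
\|A_n\cdots A_1\|\leq \exp(-n^{1/2-\eps})\,(1+|Z_n|)\qquad\text{for all large }n.
\]
\end{theorem}

For $d=1$, these are the usual conditions that there is no fixed point and that $|A_1|$ is not almost surely $1$. Neither condition can be dropped (Example \ref{ex.needed}).

\subsection{Lifts to $P(V)\setminus P(W)$}
Denote by $\bar g$ the action of $g\in G$ on $V/W$. The irreducible subquotients of the $G^\circ$-module $W$ will be called its \emph{blocks}, and $D(g)$ denotes the action of $g$ on a block $D$. Our hypotheses are the following.
\begin{enumerate}[label=(H\arabic*),leftmargin=1.3cm]
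\item $\Gamma_\mu$ acts strongly irreducibly and proximally on $V/W$.
\item Every proper $\Gamma_\mu$-invariant subspace of $V$ is contained in $W$.
\item For every block $D$ of $W$, the function $\log\|D(g)\|-\log\|\bar g\|$ is unbounded on $\Gamma_\mu\cap G^\circ$.
\end{enumerate}
The first is automatic when $W$ is a hyperplane. The other two correspond to (a) and (b).

\begin{theorem}[Existence and uniqueness of Radon lifts]\label{thm.main}
Assume \textup{(H1)--(H3)}. Then the walk on $\X$ is either transient or uniquely recurrent. In the second case $\lambda_1(W)\leq\lambda_1(V/W)$, the stationary measure is infinite exactly when equality holds, and
\begin{equation}\tag{C}\label{eq.C}
\text{there is } g\in\Gamma_\mu \text{ with } \rho(g|_W)<\rho(\bar g).
\end{equation}
\end{theorem}

Condition \eqref{eq.C} concerns a single element of the semigroup, and it implies (H3). The next result shows that it can play the role of a gap between Lyapunov exponents. It does not assume recurrence.

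\begin{theorem}[Contraction without a Lyapunov gap]\label{thm.contraction}
Assume \textup{(H1)}, \textup{(H2)}, \eqref{eq.C} and $\lambda_1(W)\leq\lambda_1(V/W)$. Then for every $x\in V\setminus W$ and $\eps>0$, almost surely for all large $n$,
\begin{equation}\label{eq.contraction}
\|{\wedge^2}L_n\|\leq \exp(-n^{1/2-\eps})\,|L_nx|^2,
\qquad
\|L_n|_W\|\leq \exp(-n^{1/2-\eps})\,|L_nx| .
\end{equation}
\end{theorem}

Thus any two points of $\X$ approach each other in the metric of $P(V)$, as they do in Furstenberg's theory \cite{Fur} of strongly irreducible and proximal products. When $\lambda_1(W)<\lambda_1(V/W)$, the top exponent on $V$ is simple; this is the setting of Aoun--Guivarc'h \cite{AG} and Barrientos--Malicet \cite{BM}. In the critical case the top exponent is multiple, and the power $1/2$ is optimal, by Lemmas \ref{lem.block} and \ref{lem.norm} below.

Both alternatives of Theorem \ref{thm.main} occur in the critical case. Here is a sufficient condition for the second one.

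\begin{proposition}[Recurrence]\label{prop.recurrence}
Assume \textup{(H1)--(H3)} and $\lambda_1(W)=\lambda_1(V/W)$. The walk on $\X$ is uniquely recurrent in each of the following cases:
\begin{enumerate}[leftmargin=1cm]
\item $\Gamma_\mu$ is strongly irreducible on $W$;
\item $G=G^\circ$ and $\E\log\|L_n|_W\|\leq n\lambda_1(W)+o(\sqrt n)$.
\end{enumerate}
\end{proposition}

\subsubsection{Comments on earlier work and on the proofs}
The work closest to Theorem \ref{thm.affine} is \cite{ABP2}. We use nothing from it and have not compared its hypotheses with ours in detail; any case of Theorem \ref{thm.affine} that it covers should be credited to it. Likewise, for affine recursions with exponential moments, Proposition \ref{prop.recurrence}(1) is due to \cite{ABP1}. The passage from contraction to uniqueness follows the scheme of \cite{BBE,Bro,PW}.

The difficulty is to rule out returns to a compact set that are caused by cancellation, meaning that $\|L_n\|$ is large while $|L_nx|$ happens to be small. For strongly irreducible products this is done with the regularity of the Furstenberg measure \cite{Gui,BQ}. In our setting, the stationary probability measures of the transposed walk need not carry any information on $W$. We prove instead that
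\[
|L_nx|\geq e^{-Cr}\|L_n\|\,|x|\qquad\text{for all } n\leq\exp(r^{1/50})
\]
with high probability, as soon as $[x]$ is at distance at least $e^{-r}$ from $P(W)$ (Proposition \ref{prop.cancel}). The proof adapts the principle that exponential growth of a group forces stretched exponential decay of return probabilities (see \cite{CSC}). We apply it to small balls in Grassmannians, through an energy of the type used by Gorodetski--Kleptsyn--Monakov \cite{GKM}. The growth comes from a ping-pong in certain quotients of $V$, and it is transferred to the Grassmannians by \L ojasiewicz's inequality.

We then show that the fluctuations of the walk regularly produce times at which it has contracted by a factor $e^{-r}$, while the trajectory is at distance at least $e^{-\eps r}$ from $P(W)$. By the estimate above, this contraction is not undone before the next such time.

We do not treat non-proximal bases or blocks violating (H3), and we do not give a necessary and sufficient condition for recurrence.

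\subsection{An application to homogeneous dynamics}
A fixed point of a diffeomorphism is \emph{attracting} if the derivative at that point has spectral radius less than $1$.

\begin{theorem}\label{thm.homogeneous}
Let $G$ be a Zariski-connected real linear algebraic group, $H$ an algebraic subgroup, and $\mu$ a probability measure on $G$ with finite second moment such that $\Gamma_\mu$ is Zariski dense. Suppose that some element of $\Gamma_\mu$ has an attracting fixed point in $G/H$. Then the walk on $G/H$ is either transient or uniquely recurrent.
\end{theorem}

In contrast with \cite[\S 6]{AS1}, the unipotent radical of $G$ need not be abelian. For a concrete case, let $\X_{k,d}$ be the space of affine $k$-planes in $\R^d$.

\begin{corollary}\label{cor.grass}
Let $d\geq2$ and $0\leq k<d$. Let $\mu$ have a finite second moment, with $\Gamma_\mu$ Zariski dense in $\GL_d(\R)\ltimes\R^d$ or in $\SL_d(\R)\ltimes\R^d$. Let $\lambda_1\geq\dots\geq\lambda_d$ be the Lyapunov exponents of the linear part. Then the walk on $\X_{k,d}$ is
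\begin{itemize}[leftmargin=1cm]
\item uniquely recurrent with finite stationary measure if $\lambda_{k+1}<0$;
\item uniquely recurrent with infinite stationary measure if $\lambda_{k+1}=0$;
\item transient if $\lambda_{k+1}>0$.
\end{itemize}
\end{corollary}

Benoist and Bru\`ere \cite{BB} showed, for compactly supported $\mu$, that a stationary probability measure exists exactly when $\lambda_{k+1}<0$. The new information is in the middle case. It applies, for instance, to symmetric walks on the space of affine lines in $\R^3$.

\medskip

Section \ref{sec.examples} contains examples, and Section \ref{sec.prelim} collects estimates on the blocks. The bound on cancellations is proved in Section \ref{sec.cancel}. In Section \ref{sec.contraction} we prove Theorems \ref{thm.contraction} and \ref{thm.main} and Proposition \ref{prop.recurrence}. The results on affine and homogeneous spaces are deduced in Section \ref{sec.homogeneous}.

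\section{Examples}\label{sec.examples}

In the first two examples the translation part is arbitrary, subject to condition (a) of Theorem \ref{thm.affine} and to the moment assumption.

\begin{example}[Critical and recurrent]
Let $A_n=a_nU_n$, where $a_n>0$ is non-constant, $\E\log a_n=0$, and $U_n$ is upper triangular and unipotent. All Lyapunov exponents vanish, and $G$ is Zariski connected. By \eqref{eq.triangular} below,
\[
\E\log\|A_n\cdots A_1\|\leq d\,\E\log\Big(2n\max_{i\leq n}\|U_i\|\Big)=o(\sqrt n).
\]
So the recursion is uniquely recurrent, by Proposition \ref{prop.recurrence}(2).

By part (1) of that proposition, the same holds when the linear part is strongly irreducible, preserves no Euclidean norm, and has top exponent $0$. This includes non-proximal cases, such as a Zariski-dense walk on $\SL_2(\mathbb C)<\GL_4(\R)$ rescaled to have top exponent $0$.
\end{example}

\begin{example}[Critical and transient]
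Let $A_n=\left[\begin{smallmatrix}a_n&c_n\\0&1/a_n\end{smallmatrix}\right]$, with $a_n$ as above and $c_n$ arbitrary. Both blocks are critical, and each of them alone drives a recurrent recursion on $\R$. But \eqref{eq.C} fails, so the walk on $\R^2$ is transient by Theorem \ref{thm.main}.
\end{example}

\begin{example}[The hypotheses are needed]\label{ex.needed}
The simple random walk $z\mapsto z\pm1$ on $\R$ satisfies (a) but not (b). It is recurrent, and the counting measure on each coset of $\mathbb Z$ is stationary. More generally, when (b) fails, $\|A_n\cdots A_1\|$ is bounded below, so a recurrent recursion cannot be locally contracting.

Next take a critical recurrent recursion on $\R$ satisfying (a) and (b), with stationary measure $\nu$. Form its product with an independent linear walk $u\mapsto a'u$, where $a'>0$ is non-constant and $\E(1/a')=1$. The product satisfies (b) but not (a). It is not transient, and both $\nu\otimes\delta_0$ and $\nu\otimes du$ are stationary.
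\end{example}

\section{Preliminaries}\label{sec.prelim}

In Sections \ref{sec.prelim}--\ref{sec.contraction}, we put $d=\dim V$, and $C,c$ denote positive constants which may change from line to line. We write $L_{m,n}=X_n\cdots X_{m+1}$. Let $\pi:V\to V/W$ be the projection. The \emph{height}
\[
h(x)=\log\big(|x|/|\pi x|\big)
\]
is a proper non-negative function on $\X$, and $|h(gx)-h(x)|\leq2\log N(g)$. Projective spaces carry the metric $\dist([x],[y])=|x\wedge y|/(|x||y|)$.

\subsection{A reduction}
Let $\tau$ be the first $n\geq1$ with $L_n\in G^\circ$, let $\mu^\circ$ be the law of $L_\tau$, and put $\mu'=\frac12(\mu^\circ+\delta_{\id})$. The time $\tau$ has exponential tails, so $\mu'$ has a finite second moment by Wald's identities. Its semigroup is $(\Gamma_\mu\cap G^\circ)\cup\{\id\}$, which is Zariski dense in $G^\circ$. Its Lyapunov exponents are those of $\mu$ multiplied by $\E\tau/2$.

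\begin{lemma}\label{lem.reduction}
If $\mu$ satisfies \textup{(H1)--(H3)}, then so does $\mu'$. Each of condition \eqref{eq.C} and transience holds for $\mu$ if and only if it holds for $\mu'$. If the conclusion of Theorem \ref{thm.contraction} holds for $\mu'$, then it holds for $\mu$.
\end{lemma}

\begin{proof}
The claims on (H1), (H3) and \eqref{eq.C} are immediate, since $G^\circ$ has finite index. For (H2), let $V'$ and $V''$ be $G^\circ$-submodules not contained in $W$. Both surject onto $V/W$. The composition factors of $V''/(V'\cap V'')\subset V/V'$ are therefore blocks of $W$, and by (H3) none of them is isomorphic to $V/W$. Hence $V'\cap V''\not\subset W$. So there is a smallest $G^\circ$-submodule not contained in $W$. It is $G$-invariant, and thus equals $V$.

A $\mu'$-trajectory is obtained by sampling a $\mu$-trajectory at its visits to $G^\circ$ and adding geometric holding times. This time change is asymptotically linear. It remains to control the times that were skipped. There is $R$ such that, at any time $n$ and conditionally on the past, with probability at least $1/R$ there is $m\in[n,n+R]$ with $L_m\in G^\circ$ and $N(L_{n,m})\leq R$. Between such times $n$ and $m$, the quantities
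\[
h(L_nx),\qquad \log\frac{\|{\wedge^2}L_n\|}{|L_nx|^2},\qquad \log\frac{\|L_n|_W\|}{|L_nx|}
\]
change by at most $4\log R$. By the conditional Borel--Cantelli lemma, if $h(L_nx)$ is bounded along a subsequence, or if \eqref{eq.contraction} fails infinitely often, then almost surely the same happens along the visits to $G^\circ$, with $\eps/2$ in place of $\eps$.
\end{proof}

\emph{From here to the end of \S\ref{sub.forces}, we assume that $G=G^\circ$, that \textup{(H1)--(H3)} hold, and that}
\[
\lambda_1(W)\leq\lambda:=\lambda_1(V/W).
\]
We write $\Gamma=\Gamma_\mu$. Every irreducible $G$-module is now strongly irreducible.

\subsection{The blocks}
Fix a composition series of $W$, with quotients $D_1,\dots,D_s$, and put $D_0=V/W$. They carry the induced Euclidean norms. Define
\[
\phi_i(g)=\log\frac{\|D_i(g)\|}{\|\bar g\|}\quad(1\leq i\leq s),
\qquad
\phi_*(g)=\log\frac{\|{\wedge^2}\bar g\|}{\|\bar g\|^2}\in[-\infty,0].
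\]

We record an elementary bound. Let $M_1,\dots,M_k$ be block triangular for a common orthogonal decomposition with at most $e$ summands, and let $\Delta_j$ be the block diagonal part of $M_j$. Suppose that $a,b\geq1$, that $\|\Delta_{j'}\cdots\Delta_j\|\leq a$ for all $j\leq j'$, and that $\|M_j\|\leq b$ for all $j$. Then
\begin{equation}\label{eq.triangular}
\|M_k\cdots M_1\|\leq(2kab)^e .
\end{equation}
Indeed, on expanding the product of the $\Delta_j+(M_j-\Delta_j)$, every term with at least $e$ strictly triangular factors vanishes.

Next, given finitely many irreducible $G$-modules $E_i$, there are $c>0$ and a finite set $F\subset\Gamma$ such that, for all $a_i,b_i\in\Endo(E_i)$, some $\gamma\in F$ satisfies
\begin{equation}\label{eq.connector}
\|a_i\,E_i(\gamma)\,b_i\|\geq c\,\|a_i\|\,\|b_i\|\qquad\text{for every } i.
\end{equation}
Indeed, for non-zero $a_i,b_i$, the conditions $a_iE_i(\gamma)b_i\neq0$ define non-empty Zariski-open subsets of $G$. Their intersection meets $\Gamma$, and one concludes by compactness.

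\begin{lemma}\label{lem.connect}
There is a constant $C$ with the following properties.
\begin{enumerate}[leftmargin=1cm]
\item For $a,b\in\Gamma$ there is $g\in\Gamma$ with $\phi(g)\leq\phi(a)+\phi(b)+C$ for all $\phi\in\{\phi_1,\dots,\phi_s,\phi_*\}$.
\item For $a\in\Gamma$ there is $g\in\Gamma$ such that $\rho(D_i(g))<\rho(\bar g)$ whenever $\phi_i(a)\leq-C$, and such that $\bar g$ is proximal if $\phi_*(a)\leq-C$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), take $g=a\gamma b$ with $\gamma$ given by \eqref{eq.connector} for $V/W$. For (2), note that $\Gamma$ spans $\Endo(V/W)$ by (H1). So some $\gamma$ in a fixed finite subset of $\Gamma$ satisfies $|\operatorname{tr}(\bar a\bar\gamma)|\geq c\|\bar a\|$. For $g=a\gamma$ we then have $\rho(\bar g)\geq c\|\bar a\|/d$, whereas $\rho(D_i(g))=O(\|D_i(a)\|)$ and $\rho({\wedge^2}\bar g)=O(\|{\wedge^2}\bar a\|)$.
\end{proof}

\subsection{Fluctuations}
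We use the following two facts.

\begin{theorem}[Benoist--Quint {\cite[Lemma 4.13, Proposition 4.5]{BQ}}]
Let $D$ be a strongly irreducible $G$-module.
\begin{enumerate}[leftmargin=1cm]
\item There are $q\geq1$ and a strongly irreducible proximal subquotient $\tilde D$ of $\wedge^qD$ such that $\log\|\tilde D(g)\|-q\log\|D(g)\|$ is bounded on $\Gamma$.
\item Let $\nu^*$ be the stationary probability measure of the transposed walk on $P(\tilde D^*)$. Then $[y]\mapsto\int\log\frac{|f(y)|}{|f||y|}\,d\nu^*([f])$ is finite and continuous on $P(\tilde D)$.
\end{enumerate}
\end{theorem}

We apply this to $D=D_i$, taking $\tilde D_0=D_0$, and put
\[
\Psi_i(y)=\frac1q\int\log\frac{|f(y)|}{|f|}\,d\nu^*([f])=\frac1q\log|y|+O(1)
\qquad(y\in\tilde D_i\setminus\{0\}).
\]
By stationarity and Furstenberg's formula, $\Psi_i(L_ny)-n\lambda_1(D_i)$ is a martingale. Its $n$-th increment is bounded by $C(1+\log N(X_n))$.

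We shall also use the following standard fact.
\begin{itemize}[leftmargin=1cm]
\item[(U)] Consider martingale differences $\xi_1,\dots,\xi_k$ with $|\xi_j|\leq Y_j$, where $Y_j$ is independent of the past and $Y_j^2$ belongs to a fixed uniformly integrable family. Then the variables $k^{-1}\max_{m\leq k}(\xi_1+\dots+\xi_m)^2$ form a uniformly integrable family.
\end{itemize}
To see it, split $\xi_j$ according to whether $Y_j\leq T$, and recenter both parts. After division by $\sqrt k$, the maximal function of the first part is bounded in $L^4$ by Burkholder's inequality. That of the second part is small in $L^2$ for large $T$, by Doob's inequality.

\begin{lemma}\label{lem.block}
For $0\leq i\leq s$, $n\geq1$ and unit vectors $y\in\tilde D_i$,
\[
\big|\E\log\|D_i(L_n)\|-n\lambda_1(D_i)\big|\leq C,
\qquad
\E\big|\log\|D_i(L_n)\|-\Psi_i(L_ny)\big|\leq C.
\]
Moreover, the variables $\frac1n(\Psi_i(L_ny)-n\lambda_1(D_i))^2$ and $\frac1n(\log\|D_i(L_n)\|-n\lambda_1(D_i))^2$ form a uniformly integrable family.
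\end{lemma}

\begin{proof}
Evaluating $f\circ g$ at a unit vector most expanded by $\tilde D_i(g)$, we see that for $g\in\Gamma$,
\[
\Psi_i(gy)-C\leq\log\|D_i(g)\|\leq\frac1q\int\log\frac{|f\circ g|}{|f|}\,d\nu^*([f])+C .
\]
For $g=L_n$, both outer terms have expectation $n\lambda_1(D_i)+O(1)$. This gives the two inequalities. The last claim follows from (U), since $\log\|D_i(g)\|$ differs by a bounded amount from the maximum of $\Psi_i(gy)$ over an orthonormal basis.
\end{proof}

In particular, for every unit vector $y\in V/W$,
\begin{equation}\label{eq.top}
\E\log\big(\|\bar L_n\|/|\bar L_ny|\big)\leq C .
\end{equation}

\begin{lemma}\label{lem.norm}
The variables $\frac1n(\log\|L_n\|-n\lambda)^2$ are uniformly integrable.
\end{lemma}

\begin{proof}
Since $\|L_n\|\geq\|\bar L_n\|$, only an upper bound is needed. Let $k=\lceil\sqrt n\,\rceil$ and write $e^{-n\lambda}L_n=M_k\cdots M_1$, where each $M_j$ is a product of at most $k$ consecutive matrices $e^{-\lambda}X_l$. Put $\xi_{ij}=\log\|D_i(M_j)\|$. By Lemma \ref{lem.block}, $\E\xi_{ij}\leq C$, and the variables $(\xi_{ij}-\E\xi_{ij})^2/k$ are uniformly integrable. We can apply \eqref{eq.triangular} with $e=d$ and
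\begin{align*}
\log a&=Ck+2\max_{i}\max_{m\leq k}\Big|\sum_{j\leq m}(\xi_{ij}-\E\xi_{ij})\Big|,\\
\log b&=Ck+2\max_{m\leq n}\Big|\sum_{l\leq m}\big(\log N(X_l)-\E\log N(X_l)\big)\Big|.
\end{align*}
By (U), both $(\log a)^2/n$ and $(\log b)^2/n$ are uniformly integrable.
\end{proof}

Let $I=\{i\geq1:\lambda_1(D_i)=\lambda\}$ index the critical blocks.

\begin{lemma}\label{lem.nondegenerate}
Let $\phi=\sum_{i\in I}c_i\phi_i$ be unbounded on $\Gamma$. Then the laws of $\phi(L_n)/\sqrt n$ are tight, and each of their limit points is centered and different from $\delta_0$.
\end{lemma}

\begin{proof}
Tightness and centering follow from Lemma \ref{lem.block}. For a tuple $y=(y_i)_{i\in I\cup\{0\}}$ of non-zero vectors $y_i\in\tilde D_i$, put $\Psi(y)=\sum_{i\in I}c_i(\Psi_i(y_i)-\Psi_0(y_0))$. Then $M_n=\Psi(L_ny)-\Psi(y)$ is a martingale, and $M_n-\phi(L_n)$ is bounded in $L^1$. The function $v(y)=\E(\Psi(X_1y)-\Psi(y))^2$ descends to a continuous function on $\prod_iP(\tilde D_i)$.

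Suppose that $\phi(L_n)/\sqrt n\to0$ in probability along a subsequence. By uniform integrability, along this subsequence,
\[
\frac1n\sum_{k<n}\E v(L_ky)=\frac1n\E M_n^2\longrightarrow0 .
\]
So $v$ vanishes on the support of some stationary probability measure on $\prod_iP(\tilde D_i)$. This support is $\Gamma$-invariant. If $z$ represents one of its points, it follows that $\Psi(gz)=\Psi(z)$ for all $g\in\Gamma$. By \eqref{eq.connector}, for each $g\in\Gamma$ there is $\gamma\in F$ with $\Psi(g\gamma z)=\phi(g)+O(1)$. Thus $\phi$ is bounded, a contradiction.
\end{proof}

This lemma and (H3) for $i\in I$, and the law of large numbers for $i\notin I$, give
\begin{equation}\label{eq.inf}
\inf_{g\in\Gamma}\phi_i(g)=-\infty\qquad(1\leq i\leq s).
\end{equation}

\section{Absence of cancellations}\label{sec.cancel}

In this section, and until the end of \S\ref{sub.forces}, we also assume that $\mu(\{\id\})\geq1/2$. The following estimate does not require \eqref{eq.C}.

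\begin{proposition}\label{prop.cancel}
There is $C_0\geq1$ such that, for all large $r$ and all $x\in V\setminus W$ with $h(x)\leq r$,
\[
\P\Big(|L_nx|\geq e^{-C_0r}\|L_n\|\,|x|\ \text{ for all } n\leq\exp(r^{1/50})\Big)\geq1-C_0r^{-1/4}.
\]
\end{proposition}

The proof takes place in the Grassmannians $\Gr_k(V)\subset P(\wedge^kV)$, on which $g$ is Lipschitz with constant $N(g)^{4d}$. For a subspace $S\not\subset W$, we put
\[
h(S)=\min_{x\in S\setminus W}h(x)=-\log\|\pi|_S\|.
\]

\subsection{Test modules}
The first lemma gives a way to check that a normal subgroup of $G$ still satisfies (H2).

\begin{lemma}\label{lem.test}
There are quotients $E_1,\dots,E_p$ of the $G$-module $V$, and unit vectors $e_i\in E_i$, with the following properties.
\begin{enumerate}[leftmargin=1cm]
\item The orbit $Ge_i$ spans $E_i$, and $[e_i]$ is the attracting point of an element of $\Gamma$ which is proximal on $E_i$.
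\item If $\Lambda$ is a normal subgroup of $G$ such that $\Lambda e_i$ spans $E_i$ for every $i$, then every proper $\Lambda$-invariant subspace of $V$ is contained in $W$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $1\leq i\leq s$, let $W_i$ be the intersection of the kernels of all $G$-morphisms $W\to D_i$, and put $E_i=V/W_i$. (If $W=0$, take only $W_1=0$.) The module $W/W_i$ is a sum of copies of $D_i$.

By (H1), there is $b\in\Gamma$ with $\phi_*(b)$ as negative as we wish. By \eqref{eq.inf}, there is then $a\in\Gamma$ with $\phi_i(a)+\phi_i(b)$ as negative as we wish. Since $\phi_*(a)\leq0$, Lemma \ref{lem.connect} provides $g_i\in\Gamma$ with $\bar g_i$ proximal and $\rho(D_i(g_i))<\rho(\bar g_i)$. So $g_i$ is proximal on $E_i$, and its attracting vector $e_i$ lies outside $W/W_i$. By (H2), every vector outside $W/W_i$ generates $E_i$. This proves (1).

Let $\Lambda$ be as in (2), and let $\mathcal B\subset\Endo(V)$ be the algebra that it spans. The set
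\[
\{[y]\in P(E_i):\mathcal By\neq E_i\}
\]
is closed, is $G$-invariant, and does not contain $[e_i]$. If $y\notin W/W_i$, then some $\gamma y$ with $\gamma\in G$ lies off the repelling hyperplane of $g_i$, so that $g_i^n\gamma[y]\to[e_i]$. Hence
\begin{equation}\label{eq.cyclic}
\mathcal By=E_i\qquad\text{for all } y\in E_i\setminus(W/W_i).
\end{equation}
In particular $V/W$ is a simple $\mathcal B$-module.

Let $R\subset W$ be the intersection of the maximal $\mathcal B$-submodules of $V$. It is $G$-invariant because $G$ normalizes $\mathcal B$, and $V/R$ is a semisimple $\mathcal B$-module. Suppose that $R\neq W$, and choose a maximal proper $G$-submodule $W'$ of $W$ containing $R$. Then $W'\supset W_i$ for some $i$, and $W/W'$ has a $\mathcal B$-invariant complement in $V/W'$. This contradicts \eqref{eq.cyclic}. So $R=W$, that is, $W$ is the only maximal $\mathcal B$-submodule of $V$.
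\end{proof}

\subsection{Growth of orbits in Grassmannians}

\begin{lemma}\label{lem.spread}
There are constants $C_1,c>0$ and finitely many relatively compact open subsets $O_\alpha$ of $G$, each meeting $\Gamma$, with the following property. For all large $j$ and every choice of $u_\alpha\in O_\alpha$, there is a probability measure $\sigma$, supported on products of at most $2j^2$ of the $u_\alpha$, such that
\[
(\sigma*\delta_S)(B)\leq e^{-cj}
\]
for every proper subspace $S\not\subset W$ and every ball $B$ of radius $e^{-C_1(h(S)+j^2)}$ in the corresponding Grassmannian.
\end{lemma}

\begin{proof}
\emph{Step 1: ping-pong in a test module.} Let $(E,e)$ be one of the pairs $(E_i,e_i)$, let $g$ be the corresponding proximal element, and let $m=\dim E$. Since $G$ is Zariski connected, there are $k_1,\dots,k_m\in\Gamma$ such that the vectors $k_ae$ form a basis of $E$ and lie off the repelling hyperplane of $g$. Choose small closed balls $B_0$ around $[e]$ and $B_a$ around $[k_ae]$ which avoid that hyperplane. We may arrange that, for some $\eps_0>0$, no hyperplane comes within $\eps_0$ of all of $B_1,\dots,B_m$. For large $M$, the element $u_a=k_ag^M$ maps $B_0\cup\dots\cup B_m$ into the interior of $B_a$. This remains true when $u_a$ varies in a small neighbourhood. Let $\kappa\geq1$ bound the Lipschitz constants of the $u_a^{-1}$ on $P(E)$.

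For every hyperplane $H\subset E$, the proportion of words $w$ of length $j$ in $u_1,\dots,u_m$ with
\[
\dist(w[e],P(H))\leq\eps_0\kappa^{-j}
\]
is at most $(1-1/d)^j$. This follows by induction on $j$. Indeed, on writing $w=u_aw'$, one value of $a$ is excluded, and for the other values $w'$ satisfies the same condition for $u_a^{-1}H$ and $j-1$.

Choosing the words one at a time, we deduce that any set of words of length $j$ of proportion greater than $(1-1/d)^j$ contains $w_1,\dots,w_m$ with
\begin{equation}\label{eq.det}
|w_1e\wedge\dots\wedge w_me|\geq e^{-Cj}.
\end{equation}
We call the words attached to $(E_i,e_i)$ words of type $i$.

\emph{Step 2: an algebraic inequality.} For $w,w'\in G$ and $z\in\wedge^kV$, the coordinates of the map
\[
\gamma\longmapsto(w\gamma z)\wedge(w'\gamma z)\in\wedge^2(\wedge^kV)
\]
belong to a fixed finite-dimensional space of polynomial functions on $G$. By Zariski density, there are $\gamma_1,\dots,\gamma_t\in\Gamma$ at which no non-zero function of this space vanishes simultaneously. This remains true when the $\gamma_b$ vary in small compact semialgebraic neighbourhoods. The sets $O_\alpha$ are the interiors of these neighbourhoods and of those in Step 1.

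Let $1\leq k<d$. Consider the following functions of $S\in\Gr_k(V)$, of the $\gamma_b$, and of elements $w_{i,a}\in G$, where $1\leq i\leq p$ and $1\leq a\leq m_i=\dim E_i$:
\[
\Phi=\|\pi|_S\|\prod_{i}|w_{i,1}e_i\wedge\dots\wedge w_{i,m_i}e_i|,
\qquad
Q=\max_{i,a,b}\dist(w_{i,a}\gamma_bS,\,w_{i,1}\gamma_bS).
\]
We claim that $Q=0$ implies $\Phi=0$. If $Q=0$, then all the $w_{i,1}^{-1}w_{i,a}$ belong to the normal subgroup $\Lambda=\bigcap_{\gamma\in G}\operatorname{Stab}_G(\gamma S)$. If also $\Phi\neq0$, then $\Lambda e_i$ spans $E_i$ for each $i$, and $S\not\subset W$. Since $S$ is proper and $\Lambda$-invariant, this contradicts Lemma \ref{lem.test}.

Embed $G$ in a Euclidean space by $g\mapsto(g,g^{-1})$. Then $\Phi$ and $Q$ are continuous semialgebraic functions on a closed semialgebraic set, and $\{Q=0\}\subset\{\Phi=0\}$. In this situation, \L ojasiewicz's inequality states that a power of $\Phi$ is the product of $Q$ with a function of polynomial growth \cite[Proposition 2.6.2, Theorem 2.6.6]{BCR}. Thus
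\[
\Phi^{C}\leq C\,Q\,\max_{i,a}N(w_{i,a})^{C}
\]
for some $C$. Consequently there is $C'$ such that, if the $w_{i,a}$ are words of length $j$ satisfying \eqref{eq.det} for each $i$, then
\begin{equation}\label{eq.Q}
Q>8\delta(S),\qquad\text{where }\delta(S)=e^{-C'(h(S)+j)} .
\end{equation}

\emph{Step 3: a fixed share of the mass is spread out.} Let $\sigma_1$ be the law of $w\gamma_b$, where $i\leq p$ and $b\leq t$ are uniform and $w$ is a uniform word of type $i$ and length $j$. Put $\theta=e^{-c'j}$, with $c'>0$ so small that $\theta^t/2>(1-1/d)^j$ for large $j$.

Call a point of $\Gr_k(V)$ \emph{heavy} if the ball of radius $2\delta(S)$ around it has mass at least $\theta$ for $\sigma_1*\delta_S$. The heavy points are covered by at most $1/\theta$ balls of radius $4\delta(S)$.

We claim that the non-heavy points have total mass at least $1/(2pt)$. If not, then for each $i$, at least half of the words $w$ of type $i$ are such that all the points $w\gamma_bS$ are heavy. By the pigeonhole principle, there is a set of words of type $i$, of proportion at least $\theta^t/2$, any two of which satisfy $\dist(w\gamma_bS,w'\gamma_bS)\leq8\delta(S)$ for all $b$. Choosing the $w_{i,a}$ in these sets by Step 1 contradicts \eqref{eq.Q}.

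So $\sigma_1*\delta_S$ is the sum of a measure of total mass at most $1-1/(2pt)$ and a measure which gives mass at most $\theta$ to every ball of radius $\delta(S)$.

\emph{Step 4: iteration.} Let $\sigma=\sigma_1^{*j}$. At each of the $j$ steps, apply the decomposition of Step 3 to the part of the mass that is not yet spread out. The subspaces which occur have height at most $h(S)+Cj^2$. The words applied afterwards distort distances by a factor at most $e^{Cj^2}$. Hence, for large $C_1$, every ball of radius $e^{-C_1(h(S)+j^2)}$ has mass at most $j\theta+(1-\frac1{2pt})^j\leq e^{-cj}$.
\end{proof}

\subsection{From growth to non-concentration}
For a large integer $\ell$, let $\mu_\ell$ be $\mu$ conditioned on $\{\log N\leq\ell\}$. We write $\P_\ell$ and $\E_\ell$ for the walk of law $\mu_\ell$.

\begin{lemma}\label{lem.collision}
There are $C_2,c>0$ such that, for all large $\ell$ and every proper subspace $S\not\subset W$, two independent copies $L',\tilde L'$ of $L_\ell$ satisfy
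\[
\P_\ell\Big(\dist(L'S,\tilde L'S)\leq e^{-C_2(h(S)+\ell^4)}\Big)\leq\exp(-c\,\ell^{1/9}).
\]
\end{lemma}

\begin{proof}
Put $\delta_1=e^{-C_1(h(S)+3\ell^2)}$, $\delta=\delta_1e^{-\ell^4}$ and $\eta=\ell^{-3}$. On the Grassmannian containing $S$, consider the kernel
\[
K(y,y')=\big(1+\dist(y,y')^2/\delta^2\big)^{-\eta}.
\]
The metric $\dist$ embeds isometrically in a Euclidean space, by $[z]\mapsto z\otimes z/(\sqrt2|z|^2)$. Since $K$ is a mixture of Gaussian kernels, it is positive definite. Therefore $\|m\|^2=\iint K\,dm\,dm$ defines a Hilbert seminorm on signed measures.

If $\log N(g)\leq\ell$, then $K(gy,gy')=(1+O(\ell^{-2}))K(y,y')$. For such $g$ and for positive measures $m,m'$, it follows that
\begin{equation}\label{eq.isometry}
\begin{gathered}
\|gm\|^2\leq(1+C\ell^{-2})\|m\|^2,\\
\|gm-gm'\|\leq\|m-m'\|+C\ell^{-1}(\|m\|+\|m'\|).
\end{gathered}
\end{equation}

Let $m_n=\mu_\ell^{*n}*\delta_S$. For large $C_2$, the probability in the statement is at most $2\|m_\ell\|^2$. If $\|m_{n+1}\|^2\leq(1-\ell^{-1/2})\|m_n\|^2$ for all $n<\ell$, then $\|m_\ell\|^2\leq e^{-\sqrt\ell}$ and we are done. Otherwise, fix $n<\ell$ for which this inequality fails and put $m=m_n$. Then
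\[
\E_\ell\|X_1m-m_{n+1}\|^2=\E_\ell\|X_1m\|^2-\|m_{n+1}\|^2\leq2\ell^{-1/2}\|m\|^2 .
\]
Put $\omega(g)=\|gm-m\|/\|m\|$. Since $X_1=\id$ with probability at least $1/2$, we have $\|m-m_{n+1}\|\leq2\ell^{-1/4}\|m\|$. Hence $\E_\ell\,\omega(X_1)\leq4\ell^{-1/4}$. Moreover, by \eqref{eq.isometry},
\[
\omega(gg')\leq\omega(g)+\omega(g')+C/\ell\qquad\text{if }\log N(g)\leq\ell\text{ and }\log N(g')\leq\ell.
\]

Each $O_\alpha$ contains a product of finitely many fixed relatively compact sets of positive $\mu$-measure. In each of these sets we can pick an element with $\omega\leq C\ell^{-1/4}$. This gives $u_\alpha\in O_\alpha$ with $\omega(u_\alpha)\leq C\ell^{-1/4}$. Let $\sigma$ be given by Lemma \ref{lem.spread} for these elements and $j=\lfloor\ell^{1/9}\rfloor$. Then
\[
\|\sigma*m-m\|\leq Cj^2\ell^{-1/4}\|m\|\leq\tfrac12\|m\|.
\]
On the other hand, the subspaces in the support of $m$ have height at most $h(S)+2\ell^2$. So $\sigma*m$ gives mass at most $e^{-cj}$ to every ball of radius $\delta_1$, and
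\[
\|\sigma*m\|^2\leq e^{-cj}+(\delta/\delta_1)^{2\eta}=e^{-cj}+e^{-2\ell}.
\]
Finally, \eqref{eq.isometry} gives $\|m_\ell\|^2\leq2\|m\|^2\leq8\|\sigma*m\|^2$.
\end{proof}

We now pass from balls to neighbourhoods of hyperplanes. The argument is a quantitative form of Furstenberg's induction on the dimension \cite{Fur}.

\begin{lemma}\label{lem.hyperplane}
For $1\leq k\leq d$ there are $K_k,c_k>0$ such that, for all large $\ell$, all $S\in\Gr_k(V)$ with $S\not\subset W$, and all unit $f\in V^*$,
\[
\P_\ell\Big(\|f|_{L_{(d-k)\ell}S}\|<e^{-K_k(h(S)+\ell^4)}\Big)\leq\exp(-c_k\ell^{1/9}).
\]
\end{lemma}

\begin{proof}
The event is empty for $k=d$, and we argue by descending induction. Put $R=h(S)+\ell^4$. Write $L_{(d-k)\ell}=L''L'$ with $L'=L_\ell$, and let $\tilde L'$ be an independent copy of $L'$. By the Cauchy--Schwarz inequality, the square of the probability to be estimated is at most the probability that the event holds for both $L''L'$ and $L''\tilde L'$.

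By Lemma \ref{lem.collision}, we may restrict to the event $\dist(L'S,\tilde L'S)>e^{-C_2R}$. There is then a unit vector $v\in\tilde L'S$ at distance at least $e^{-C_2R}/d$ from $L'S$, chosen measurably in terms of $L'$ and $\tilde L'$. The subspace $S_1=L'S+\R v$ has dimension $k+1$, is independent of $L''$, and satisfies $h(S_1)+\ell^4\leq2R$.

We have $\log N(L'')\leq d\ell^2$. So, if both events hold, the form $f\circ L''$ has norm at most $e^{d\ell^2-K_kR}$ on $L'S$ and on $\R v$. Therefore
\[
\|f|_{L''S_1}\|\leq3d\,e^{2d\ell^2+(C_2-K_k)R}<e^{-2K_{k+1}R},
\]
provided $K_k=2K_{k+1}+C_2+1$. The induction hypothesis, applied conditionally on $S_1$, bounds the probability of this event.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop.cancel}]
Let $\ell=\lfloor r^{1/4}\rfloor$ and $n_0=(d-1)\ell$. By Chebyshev's inequality, outside an event of probability $C/\ell$ we have $\log N(X_i)\leq\ell$ for all $i\leq n_0$. We condition on this. Then $|L_nx|\geq e^{-2d\ell^2}\|L_n\||x|$ for $n\leq n_0$.

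For $n>n_0$, choose a unit form $f$, depending only on $L_{n_0,n}$, such that $|L_{n_0,n}y|\geq\|L_{n_0,n}\|\,|f(y)|$ for all $y$. By Lemma \ref{lem.hyperplane} with $S=\R x$, outside an event of probability $\exp(-c_1\ell^{1/9})$,
\[
|L_nx|\geq e^{-2K_1r}\|L_{n_0,n}\|\,|L_{n_0}x|\geq e^{-2K_1r-2d\ell^2}\|L_n\|\,|x| .
\]
Since $\ell^{1/9}\sim r^{1/36}$, a union bound over $n\leq\exp(r^{1/50})$ finishes the proof.
\end{proof}

\section{Contraction, uniqueness and recurrence}\label{sec.contraction}

\subsection{Contraction}
We first show that, at every scale, the walk has a definite chance to contract strongly while staying relatively far from $P(W)$.

\begin{lemma}\label{lem.good}
Assume \eqref{eq.C} and let $\beta>0$. There is $p_0>0$ such that, for every large $t$, there are an integer $m\leq t$ and a real number $r\geq p_0\sqrt t$ with
\begin{equation}\label{eq.good}
\P\Big(\|L_m\|\leq e^{\beta r}\|\bar L_m\|\ \text{ and }\ \|{\wedge^2}L_m\|\leq e^{-r}\|\bar L_m\|^2\Big)\geq p_0 .
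\end{equation}
\end{lemma}

\begin{proof}
Say that $n$ is $K$-good if the probability in \eqref{eq.good} is at least $1/K$ for some $m\leq Kn$ and $r\geq\sqrt n$. It suffices to find $K$ such that all $n\geq K$ are $K$-good, and then to take $n=\lfloor t/K\rfloor$. For this, it is enough to show that every sequence $n\to\infty$ has a subsequence whose terms are $K$-good for a single $K$.

Pass to a subsequence along which $(\phi_i(L_n)/\sqrt n)_{i\in I}$ converges in law to a measure $\zeta$ on $\R^I$. We claim that the convex hull of $\supp\zeta$ meets the open negative orthant. Otherwise, there is a non-zero vector $(c_i)$ with non-negative entries such that $\sum c_iz_i\geq0$ on $\supp\zeta$. By \eqref{eq.C}, the function $\sum c_i\phi_i$ tends to $-\infty$ along the powers of an element of $\Gamma$. This contradicts Lemma \ref{lem.nondegenerate}.

Hence there are $z^1,\dots,z^q\in\supp\zeta$, not necessarily distinct, whose sum has all coordinates below $-2$. (If $I$ is empty, take $q=1$.) For $1\leq a\leq q$, let $T_a$ be the set of $g\in G$ such that
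\begin{gather*}
\phi_i(g)<(z^a_i+1/q)\sqrt n\quad(i\in I),\qquad \phi_i(g)\leq-\sqrt n\quad(i\notin I),\\
\phi_*(g)\leq-\sqrt n,\qquad\|g\|\leq e^{B\sqrt n}\|\bar g\| .
\end{gather*}
For $g=L_n$, the first condition has probability bounded below. The second and third have probability tending to $1$; for the third we use that the top exponent on $V/W$ is simple, by (H1) and \cite{GR}. By Lemmas \ref{lem.block} and \ref{lem.norm}, the fourth has probability close to $1$ if $B$ is large. So we can fix $B$ such that $\P(L_n\in T_a)\geq c>0$ for all $a$ and all large $n$ in the subsequence.

Fix an integer $k$ and let $m=kqn$. Cut $L_m$ into $kq$ segments of length $n$. With probability at least $c^{kq}$, these segments belong to $T_1,\dots,T_q,T_1,\dots,T_q,\dots$ in this order. Divide each segment $g$ by $\|\bar g\|$, and multiply the results in consecutive groups of $q$. We obtain matrices $M_1,\dots,M_k$ whose product $M$ is proportional to $L_m$. On the above event,
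\[
\|M_j\|\leq e^{qB\sqrt n},\quad\|\bar M_j\|\leq1,\quad
\|{\wedge^2}\bar M_j\|\leq e^{-\sqrt n},\quad\|D_i(M_j)\|\leq e^{-\sqrt n}\quad(i\geq1).
\]
The matrix $\wedge^2M_j$ is block triangular, with diagonal blocks $\wedge^2D_i(M_j)$ and $D_i(M_j)\otimes D_{i'}(M_j)$ for $0\leq i<i'$. All of these have norm at most $e^{-\sqrt n}$. Applying \eqref{eq.triangular} to the $M_j$ and to the $e^{\sqrt n}{\wedge^2}M_j$, we get for large $n$
\[
\|M\|\leq e^{B'\sqrt n},\qquad\|{\wedge^2}M\|\leq e^{(B'-k)\sqrt n},
\]
where $B'$ depends only on $d$, $q$ and $B$.

Finally, $-\log\|\bar M\|$ is non-negative, and its expectation is at most $Ckq$ by Lemma \ref{lem.block}. So $\|\bar M\|\geq e^{-\sqrt n}$ with probability tending to $1$. If $k$ was chosen large in terms of $B'$ and $\beta$, then the event in \eqref{eq.good} with $r=k\sqrt n/2$ has probability at least $c^{kq}/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.contraction}]
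By Lemma \ref{lem.reduction}, we may work under the standing assumptions. We may also take $|x|=1$. Let $\beta=1/(10C_0)$ and $t_i=(i!)^6$. Let $m_i$ and $r_i$ be given by Lemma \ref{lem.good} for $t=t_{i+1}-t_i$, so that $r_i\geq p_0\,i^3\sqrt{t_i}$. Put $j_i=t_i+m_i$, and let $\mathcal A_i$ be the event that $L_{t_i,j_i}$ satisfies the two inequalities in \eqref{eq.good}. These events are independent.

By the Borel--Cantelli lemma, almost surely the following hold for all large $i$.
\begin{enumerate}[leftmargin=1cm]
\item $\|L_{t_i}\|\leq\exp(i^2\sqrt{t_i})\,|\pi L_{t_i}x|$.
\item $\|\bar L_{t_i,j_i}\|\,|\pi L_{t_i}x|\leq\exp(i^2)\,|\pi L_{j_i}x|$.
\item If $h(L_{j_i}x)\leq2\beta r_i$, then $\|L_{j_i,n}\|\,|L_{j_i}x|\leq e^{r_i/5}|L_nx|$ for all $j_i\leq n\leq t_i^2$.
\item The event $\mathcal A_{i'}$ occurs for some $i'$ with $i-\sqrt i\leq i'<i$.
\end{enumerate}
Indeed, (1) and (2) fail with probability $O(i^{-2})$, by Markov's inequality, Lemmas \ref{lem.block} and \ref{lem.norm}, and \eqref{eq.top}. Property (3) fails with probability $O(r_i^{-1/4})$, by Proposition \ref{prop.cancel} applied at time $j_i$. Property (4) fails with probability at most $(1-p_0)^{\sqrt i-1}$.

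Suppose that $i$ is large and that $\mathcal A_i$ occurs, and write $j=j_i$ and $r=r_i$. Since $i^2\sqrt{t_i}=o(r)$, properties (1) and (2) give
\[
\|L_j\|\leq e^{2\beta r}|\pi L_jx|,\qquad\|{\wedge^2}L_j\|\leq e^{-9r/10}|\pi L_jx|^2 .
\]
For $w\in W$ we have $|\pi L_jx|\,|L_jw|\leq|L_jx\wedge L_jw|$. Hence also $\|L_j|_W\|\leq e^{-9r/10}|\pi L_jx|$. The first displayed inequality shows that (3) applies. Writing $L_n=L_{j,n}L_j$, we obtain
\begin{equation}\label{eq.persist}
\|{\wedge^2}L_n\|\leq e^{-r_i/2}|L_nx|^2,\qquad\|L_n|_W\|\leq e^{-r_i/2}|L_nx|
\qquad(j_i\leq n\leq t_i^2).
\end{equation}

Now let $n$ be large, choose $i$ with $t_i\leq n<t_{i+1}$, and take $i'$ as in (4). Then $t_{i'}=n^{1-o(1)}$. So $j_{i'}\leq n\leq t_{i'}^2$ and $r_{i'}\geq n^{1/2-o(1)}$. The theorem follows from \eqref{eq.persist} for $i'$.
\end{proof}

\subsection{Recurrence forces a contracting element}\label{sub.forces}

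\begin{proposition}\label{prop.forces}
Under the standing assumptions, if the walk on $\X$ is not transient, then \eqref{eq.C} holds.
\end{proposition}

\begin{proof}
We use induction on $\dim W$, the case $W=0$ being trivial. There are a unit vector $x\notin W$ and $R>0$ such that, with positive probability, $h(L_nx)\leq R$ for infinitely many $n$.

Number the blocks so that $D_1$ is a submodule of $W$. The pair $(V/D_1,W/D_1)$ satisfies the standing assumptions. Its walk is not transient, because passing to the quotient does not increase heights. By induction it satisfies \eqref{eq.C}, so Theorem \ref{thm.contraction} applies to it. Hence almost surely, for all large $n$ with $h(L_nx)\leq R$,
\[
\phi_i(L_n)\leq-n^{1/3}+R\qquad(i\geq2).
\]
Next, apply Proposition \ref{prop.cancel} with $r=2^k$, $k\to\infty$, together with the Borel--Cantelli lemma. It shows that almost surely $\|L_n\|\leq\exp(n^{1/4})|L_nx|$ for all large $n$. So, at the same times,
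\[
\phi_1(L_n)\leq n^{1/4}+R .
\]

Thus, for arbitrarily large $n$, some element of $\Gamma$ satisfies both bounds. By \eqref{eq.inf}, there is $b\in\Gamma$ with $\phi_1(b)\leq-C-1$, where $C$ is the constant of Lemma \ref{lem.connect}. Each application of Lemma \ref{lem.connect}(1) with this $b$ decreases $\phi_1$ by at least $1$ and increases the other $\phi_i$ by at most a constant. After $\lceil2n^{1/4}\rceil$ applications, we reach an element on which all the $\phi_i$ are as negative as we wish. Lemma \ref{lem.connect}(2) now gives \eqref{eq.C}.
\end{proof}

\subsection{Existence, uniqueness and equidistribution}
We now drop the standing assumptions.

\begin{proof}[Proof of Theorem \ref{thm.main}]
Assume that the walk is not transient. By Furstenberg--Kifer \cite{FK} and Hennion \cite{Hen}, $\frac1n\log|L_nx|\to\lambda_1(V)$ almost surely for all $x$ outside a proper invariant subspace. By (H2), this holds for all $x\notin W$. If we had $\lambda_1(W)>\lambda_1(V/W)$, then $h(L_nx)$ would tend to infinity. So $\lambda_1(W)\leq\lambda_1(V/W)$. Lemma \ref{lem.reduction} and Proposition \ref{prop.forces} now give \eqref{eq.C}. By the first inequality of Theorem \ref{thm.contraction}, for all $x,y\in\X$,
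\begin{equation}\label{eq.summable}
\sum_n\dist(L_nx,L_ny)<\infty\qquad\text{almost surely}.
\end{equation}

\emph{Recurrence from every point.} Let $\mathcal L$ be the space of Lipschitz functions on $P(V)$ with compact support in $\X$, and put $S_nf(x)=\sum_{k<n}f(L_kx)$. By \eqref{eq.summable}, for $f\in\mathcal L$ the difference $S_nf(x)-S_nf(y)$ is almost surely bounded.

Since the walk is not transient, there is a non-negative $f_0\in\mathcal L$ such that the event $\{S_nf_0(x)\to\infty\}$ has positive probability for some $x$. Up to null sets, this event does not depend on $x$. Since $X_1x$ is independent of $(X_2,X_3,\dots)$, the event is also invariant under the shift, up to null sets. Hence it has probability $1$, for every $x$. For the same reasons, for $f\in\mathcal L$,
\begin{equation}\label{eq.constants}
\liminf_n\frac{S_nf(x)}{S_nf_0(x)}\qquad\text{and}\qquad\limsup_n\frac{S_nf(x)}{S_nf_0(x)}
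\end{equation}
are almost surely equal to constants which do not depend on $x$.

\emph{Existence.} We recall the argument of Lin \cite{Lin}. Let $Pf(x)=\E f(X_1x)$, so that $\sum_kP^kf_0=\infty$ everywhere. Fix $x\in\X$ and put
\[
\nu_n=\frac{\sum_{k<n}\mu^{*k}*\delta_x}{\sum_{k<n}P^kf_0(x)} .
\]
For every compact $K\subset\X$, there is $J$ with $\sum_{j<J}P^jf_0\geq1$ on $K$. Hence $\limsup_n\nu_n(K)\leq J$. A vague limit point $\nu$ of $(\nu_n)$ is a Radon measure with $\nu(f_0)=1$ and $\mu*\nu\leq\nu$. The difference $\nu'=\nu-\mu*\nu$ satisfies $\sum_k\nu'(P^kf_0)\leq\nu(f_0)$, so it vanishes.

\emph{Uniqueness and equidistribution.} Let $\nu$ be any non-zero stationary Radon measure. The map $((X_n)_n,x)\mapsto((X_{n+1})_n,X_1x)$ preserves $\P\otimes\nu$, and the Birkhoff sums of the integrable function $f_0$ diverge almost everywhere. In particular $\nu(f_0)>0$. By Hopf's ratio ergodic theorem \cite[Chapter 3]{Kre}, for $f\in\mathcal L$ the ratio $S_nf/S_nf_0$ converges almost everywhere to a function $\theta$ with $\int\theta f_0\,d(\P\otimes\nu)=\nu(f)$.

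So both constants in \eqref{eq.constants} equal $\nu(f)/\nu(f_0)$. These constants do not depend on $\nu$, and this proves uniqueness. It also proves \eqref{eq.ratio} for functions in $\mathcal L$ and every starting point. The general case follows by approximating functions of $C_c(\X)$ from above and below.

\emph{Total mass.} If $\lambda_1(W)<\lambda_1(V/W)$, there is a stationary probability measure on $\X$ by \cite[Theorem 1.1]{AS1}, so $\nu$ is finite. Suppose that the exponents are equal. By \cite[Theorem 1.5]{AS2}, the Furstenberg measure on $P(V/W)$ lifts to a stationary probability measure on $\X$ only if some invariant subspace $W'$ satisfies $W'+W=V$ and $\lambda_1(W'\cap W)<\lambda_1(V/W)$. This is excluded by (H2), so $\nu$ is infinite.
\end{proof}

\subsection{A sufficient condition for recurrence}
The next argument is in the spirit of Lamperti's criterion \cite{Lam}, with a time step that depends on the position.

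\begin{proof}[Proof of Proposition \ref{prop.recurrence}]
By Lemmas \ref{lem.reduction} and \ref{lem.block}, case (1) reduces to case (2) for $\mu'$. In case (2), the results of Section \ref{sec.prelim} apply. By Theorem \ref{thm.main}, we only have to exclude transience.

Let $x\notin W$ satisfy $|\pi x|=1$, and put $H=h(x)$. Decomposing $x$ along $W\oplus W^\perp$, we find $h(L_nx)\leq\max(H+\xi,\xi')$, where
\[
\xi=\log\frac{2\|L_n|_W\|}{|\pi L_nx|},\qquad\xi'=\log\frac{2\|L_n\|}{|\pi L_nx|}\geq0 .
\]
Fix $i\in I$. Then $\phi_i(L_n)\leq\xi\leq\xi'$. By Lemmas \ref{lem.block} and \ref{lem.norm}, the variables $\xi^2/n$ and $\xi'^2/n$ are uniformly integrable as $n$ and $x$ vary. By the hypothesis and Lemma \ref{lem.nondegenerate}, we have $\E\xi\leq o(\sqrt n)$ and $\E\xi^2\geq cn$ for large $n$, uniformly in $x$.

For $u\in\R$, $u'\geq0$ and $v=\max(|u|,u')$, Taylor's formula gives
\[
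\sqrt{\max(1+u,u')}\leq1+\frac u2-\frac{u^2}{16}+4v^2\,\mathbf 1_{\{v>1/2\}} .
\]
Take $n=n(x)=1+\lfloor\eps^2H^2\rfloor$, $u=\xi/H$ and $u'=\xi'/H$. For fixed $\eps$ and $H\to\infty$, we have $\E u\leq o(1)$ and $\E u^2\geq c\eps^2$. By uniform integrability, the last term has expectation at most $\eps^2\gamma(\eps)$, where $\gamma(\eps)\to0$ as $\eps\to0$. So we can fix $\eps$, and then $H_0$, such that
\[
\E\sqrt{h(L_{n(x)}x)}\leq\sqrt{h(x)}\qquad\text{whenever } h(x)\geq H_0 .
\]
Define $T_0=0$ and $T_{k+1}=T_k+n(L_{T_k}x)$. For every $k_0$, the process $\sqrt{h(L_{T_k}x)}$, $k\geq k_0$, stopped when the height falls below $H_0$, is a non-negative supermartingale conditionally on its initial value. Such a process cannot tend to infinity. Hence the walk is not transient.
\end{proof}

\section{Stationary Radon measures on algebraic homogeneous spaces}\label{sec.homogeneous}

Let $Y\subset\X$ be a non-empty closed invariant set. If the walk on $\X$ is transient, then so is the walk on $Y$. The same holds for unique recurrence, because $Y$ then contains the support of the stationary measure. So it suffices to realize each of our spaces as such a set $Y$.

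\subsection{Affine spaces}

\begin{proof}[Proof of Theorem \ref{thm.affine}]
Take $V=\R^d\oplus\R$ and $W=\R^d$, so that $\X=\R^d$ and $\bar g=1$. Hypothesis (H1) is trivial, and (H2) is condition (a).

Suppose that (H3) fails for a block $D$, so that $\log\|D(g)\|$ is bounded on $\Gamma_\mu\cap G^\circ$. By \cite[Theorem 1.1]{BQ}, a strongly irreducible product with finite second moment and unbounded image in $\PGL(D)$ satisfies a non-degenerate central limit theorem for the logarithm of the norm. Applying this to $\mu^\circ$, we see that the image of $\Gamma_\mu\cap G^\circ$ in $\PGL(D)$ is bounded. Its image in $\GL(D)$ is therefore relatively compact, and $G^\circ$ preserves a Euclidean norm on $D$.

The block $D$ occurs in an irreducible subquotient of the $G$-module $\R^d$. By Clifford's theorem, this subquotient is a sum of $G$-conjugates of $D$. So $G$ acts on it with relatively compact image, which contradicts (b).

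Theorem \ref{thm.main} thus applies. The last assertion is the second inequality of Theorem \ref{thm.contraction} for $x=(Z_0,1)$.
\end{proof}

\subsection{Spaces with an attracting fixed point}

\begin{proof}[Proof of Theorem \ref{thm.homogeneous}]
After conjugating $H$, we may assume that the base point of $G/H$ is an attracting fixed point of $g\in\Gamma_\mu$. By Chevalley's theorem, there are an algebraic representation $V$ of $G$ and a line $\R v\subset V$ whose stabilizer is $H$. We may assume that $Gv$ spans $V$. The image of $\mu$ in $\GL(V)$ has a finite second moment.

Let $\mathfrak u\subset\mathfrak g$ be the subalgebra on which $\operatorname{Ad}(g)^n\to0$. Since the fixed point is attracting, $\mathfrak g=\mathfrak u+\mathfrak h$. By Zariski connectedness and the Poincar\'e--Birkhoff--Witt theorem,
\[
V=U(\mathfrak g)v=\R v+\mathfrak u\,U(\mathfrak u)v .
\]
If $gv=\beta v$, then $\beta^{-n}g^n\to0$ on the second summand. So $g$ is proximal on $V$, with attracting point $[v]$.

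An invariant subspace which is not contained in the repelling hyperplane of $g$ contains $v$, and hence equals $V$. The sum $W$ of all proper invariant subspaces is therefore proper, and $V/W$ is irreducible. Thus (H1), (H2) and \eqref{eq.C} hold, and so does (H3).

The orbit $Y=G[v]\subset\X$ is locally closed in $P(V)$ and homeomorphic to $G/H$. The set $\overline Y\setminus Y$ is closed and invariant, and it does not contain $[v]$. So it lies in the repelling hyperplane of $g$, and it spans a proper invariant subspace. It is therefore contained in $P(W)$. Hence $Y$ is closed in $\X$, and Theorem \ref{thm.main} concludes the proof.
\end{proof}

\subsection{Affine Grassmannians}

\begin{proof}[Proof of Corollary \ref{cor.grass}]
Following \cite{BB}, take $V=\wedge^{k+1}(\R^d\oplus\R)$ and $W=\wedge^{k+1}\R^d$. Then $V/W\simeq\wedge^k\R^d$, and the Pl\"ucker embedding identifies $\X_{k,d}$ with a closed invariant subset of $\X$. Both $W$ and $V/W$ are strongly irreducible, and
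\[
\lambda_1(W)-\lambda_1(V/W)=\lambda_{k+1}.
\]
Translations act trivially on $W$ and on $V/W$, but not on $V$. So $W$ has no invariant complement, and (H2) holds.

The elements of $\Gamma_\mu$ whose linear part $A$ has $d$ real eigenvalues of distinct moduli are Zariski dense in $G$; see \cite[Chapter 6]{BQbook}. This gives (H1). If (H3) failed, the $(k+1)$-th singular value of the linear parts would be bounded above and below on $\Gamma_\mu$. Taking powers, each such $A$ would have an eigenvalue $\pm1$. Then $\det(A^2-\id)$ would vanish on $G$, which is false. So (H3) holds.

The case $\lambda_{k+1}>0$ follows from Theorem \ref{thm.main}. If $\lambda_{k+1}<0$, there is a stationary probability measure on $\X$ by \cite[Theorem 1.1]{AS1}, so the walk is not transient, and Theorem \ref{thm.main} applies again. If $\lambda_{k+1}=0$, the walk is uniquely recurrent by Proposition \ref{prop.recurrence}(1), and its stationary measure is infinite by Theorem \ref{thm.main}.
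\end{proof}

\end{document}
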